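\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Source-Channel Separation under Outage:\\ A Proof by Exchanging One Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the transmission of a source over a composite channel whose state is known only to the receiver. Liang, Goldsmith and Effros proved that separate source and channel coding is optimal under the distortion versus outage metric, both for lossless transmission of stationary ergodic sources and for lossy transmission of memoryless sources. We give a short proof of both results. It rests on one observation: an optimal source code cannot be improved by exchanging a codeword. It follows that any source-channel code with excess distortion probability $\epsilon$ yields a channel code with $M$ messages, the same outage states, and error probability at most $\epsilon+2\kappa$, where $\kappa$ is the success probability of the best source code with $M$ codewords. The proof needs no counting of types, no continuity or duality theory for the rate-distortion function, and no formula for capacity.
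\end{abstract}

\section{Introduction}

A transmitter on a slowly fading channel often has to choose its code without knowing the channel state. The {\em composite channel} models this situation: a state is drawn once, governs the whole block, and is seen by the receiver alone. If the receiver may give up on a set of states of probability at most $q$, the largest reliable rate is the {\em capacity versus outage} $C_q$ \cite{EGL}. Liang, Goldsmith and Effros \cite[Theorems 1 and 2]{LGE} showed that this one number decides whether a source can be delivered within distortion $D$ in the remaining states. Separate codes succeed if $R(D)<C_q$, and no code succeeds if $R(D)>C_q$.

The difficulty lies in the converse, where one must show that a single reconstruction serves only a small part of the source. In \cite{LGE} this is done by restricting the source to a strongly typical set, counting sequences of each joint type, and using the continuity of the rate-distortion function in the source distribution. The result is a bound on the information density, which is related to $C_q$ through a general capacity formula \cite{VH,EGL}. Two later routes also pass through such a formula. Elkayam and Feder \cite{EF} take the estimate on a single reconstruction as a hypothesis on the source, and refer to the method of types for discrete memoryless sources. The bound of Kostina and Verd\'u \cite[Theorem 1]{KV} avoids types. It relies instead on the $d$-tilted information, and hence on the slope of $R(D)$ and Csisz\'ar's optimality conditions for the test channel \cite{Csiszar}.

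The work closest to ours is that of Agarwal, Sahai and Mitter \cite{ASM06}, who turn a source-channel code into a channel code by using random source sequences as codewords. We use their construction. Their error analysis again requires types and continuity in the source distribution. The idea of deriving the packing estimate from the covering problem appears in \cite{ASM09,AM}. There the link is a symmetry between type classes, which is exact for a source that is uniform on one type class and needs a perturbation argument for an i.i.d. source.

In this work we replace the typical set by {\em the set of sequences that an optimal source code fails to cover}. No reconstruction can serve much of this set, since otherwise it could be exchanged for the least useful codeword. This supplies the required estimate in a few lines, for every source distribution and every blocklength. The exchange step itself is the familiar local optimality argument for covering problems \cite{NWF}; our contribution is its use in the separation converse. What remains is the classical source coding theorem with its strong converse \cite{CK}. We prove that too, so that the counting of types is not merely moved into a reference. We assume only basic properties of entropy and mutual information, Chebyshev's inequality, the weak law of large numbers and, for lossless transmission, the asymptotic equipartition property (AEP).

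Section \ref{sec:metrics} fixes the definitions. Section \ref{sec:cover} presents the exchange argument and reduces separation to a property of the source. Section \ref{sec:sep} proves the two theorems, together with the stronger form of the converse given in \cite{LGE}. Section \ref{sec:con} concludes.

\section{Performance Metrics}
\label{sec:metrics}

We follow the operational definitions of \cite{LGE,EGL}. Logarithms are to base $2$.

\subsection{Background: Capacity versus Outage}

At blocklength $n$ the channel maps an input $X^n$ to an output $Z^n=(S,Y^n)$. The state $S$ is independent of everything available to the transmitter. The channel alphabets and the conditional law of $Y^n$ given $(X^n,S)$ are arbitrary. Every code comes with a set $\mathcal{O}_n$ of {\em outage states}, of probability $P_o^{(n)}=\Pr\{S\in\mathcal{O}_n\}<1$.

The {\em error probability} of a channel code is the probability that a uniformly chosen message is decoded incorrectly, given $S\notin\mathcal{O}_n$. A rate $r\ge0$ is {\em outage-$q$ achievable} if there are codes with $\lfloor2^{nr}\rfloor$ messages, $\limsup_n P_o^{(n)}\le q$, and error probability tending to zero. The supremum of these rates is $C_q$.

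\subsection{End-to-End Distortion versus Outage}

The source block $V^n$ has distribution $P$ on $\mathcal{V}^n$. The source alphabet $\mathcal{V}$ and the reconstruction alphabet $\hat{\mathcal{V}}$ are finite, and
\[
d(v^n,\hat v^n)=\frac1n\sum_{i=1}^n d(v_i,\hat v_i),\qquad 0\le d(v,\hat v)\le d_{\max}<\infty.
\]
A source-channel code consists of an encoder $X^n=f_n(V^n)$, a decoder $\hat V^n=\phi_n(Z^n)$ and an outage set $\mathcal{O}_n$. Its {\em excess distortion probability} at level $D$ is
\[
\epsilon_n=\Pr\{d(V^n,\hat V^n)>D\mid S\notin\mathcal{O}_n\}.
\]
A sequence of such codes meets the {\em outage constraint} if
\begin{equation}
\limsup_{n\to\infty}P_o^{(n)}\le q,\qquad \lim_{n\to\infty}\epsilon_n=0.
\label{eq:constraint}
\end{equation}
Lossless transmission is the case of Hamming distortion with $D=0$. Our constructions never change the outage sets, so it makes no difference if $P_o^{(n)}$ is also required to converge, as in \cite{LGE}.

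\section{Source-Channel Separation: A Covering Perspective}
\label{sec:cover}

Fix $n$ and $D$. The {\em ball} with center $\hat v^n$ is
\[
B(\hat v^n)=\{v^n:d(v^n,\hat v^n)\le D\}.
\]
Among all unions of $M$ balls, with repetitions allowed, let $U$ be one of largest probability, and write
\[
\kappa=\kappa_n(M)=P(U).
\]
The centers of these balls form an optimal source code with $M$ codewords, and $\kappa$ is its success probability.

\begin{lemma}[Exchange]
\label{lem:exchange}
Every ball $B$ satisfies $P(B\setminus U)\le\kappa/M$.
\end{lemma}

\pf For each of the $M$ balls, consider the sequences that it alone covers. These $M$ sets are disjoint subsets of $U$, so one of them has probability at most $\kappa/M$. Replacing the corresponding ball by $B$ loses at most $\kappa/M$ inside $U$ and gains $P(B\setminus U)$ outside $U$. Since $U$ is optimal, the gain cannot exceed the loss. \done

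This lets us pass between channel codes and source-channel codes in both directions. Part (a) below is the usual concatenation. Part (b) is the construction of \cite{ASM06}, with the complement of $U$ in place of the typical set.

\begin{lemma}[Conversion]
\label{lem:convert}
Fix $n$, $M$ and an outage set, shared by all the codes below.
\begin{itemize}
\item[(a)] A channel code with $M$ messages and error probability $\epsilon$ yields a separate source-channel code with excess distortion probability at most $\epsilon+1-\kappa$.
\item[(b)] A source-channel code with excess distortion probability $\epsilon$ yields a channel code with $M$ messages and error probability at most $\epsilon+2\kappa$.
\end{itemize}
\end{lemma}

\pf All probabilities are conditioned on $S\notin\mathcal{O}_n$. This does not change the distribution of the source or of the random choices below, which are independent of $S$.

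(a) The source encoder outputs the index of one of the $M$ balls that contains $V^n$, or an arbitrary index if $V^n\notin U$. Add a shift $K$ modulo $M$ and send the result with the channel code. The receiver decodes, subtracts $K$, and outputs the center with that index. If $K$ is uniform and independent of $V^n$, the message is uniform, so some fixed value of $K$ gives a decoding error probability of at most $\epsilon$. The distortion exceeds $D$ only if decoding fails or $V^n\notin U$.

(b) Draw $V^n(1),\ldots,V^n(M)$ independently from $P$, and send message $m$ as $f_n(V^n(m))$. The receiver computes $\hat V^n=\phi_n(Z^n)$ and applies to each index $j$ the test
\[
V^n(j)\in B(\hat V^n)\setminus U.
\]
It outputs the first index that passes, or $1$ if none does. The pair $(V^n(m),\hat V^n)$ is distributed as in the given source-channel code, so the correct index fails with probability at most $\epsilon+\kappa$. For $j\ne m$, the sequence $V^n(j)$ is independent of $\hat V^n$, so by Lemma \ref{lem:exchange} it passes with probability at most $\kappa/M$. The error probability averaged over codebooks is therefore at most
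\[
\epsilon+\kappa+(M-1)\frac{\kappa}{M}\le\epsilon+2\kappa,
\]
and some codebook does at least as well as the average. \done

Part (a) loses little when $\kappa$ is near $1$, and part (b) loses little when $\kappa$ is near $0$. Separation therefore holds whenever $\kappa$ jumps from $0$ to $1$ at a single rate.

\begin{definition}
The source has {\em threshold} $R\ge0$ at level $D$ if
\[
\lim_{n\to\infty}\kappa_n(\lfloor2^{nr}\rfloor)=
\begin{cases}
1,& r>R,\\
0,& 0\le r<R.
\end{cases}
\]
\end{definition}

\begin{corollary}
\label{cor:sep}
Let the source have threshold $R$ at level $D$. If $R<C_q$, then separate source and channel codes meet \eqref{eq:constraint}. If any source-channel codes meet \eqref{eq:constraint}, then $R\le C_q$.
\end{corollary}

\pf If $R<C_q$, apply Lemma \ref{lem:convert}(a) to channel codes of an outage-$q$ achievable rate $r>R$. If \eqref{eq:constraint} is met, Lemma \ref{lem:convert}(b) shows that every rate $0\le r<R$ is outage-$q$ achievable. Since $C_q\ge0$, this gives $R\le C_q$. \done

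\section{Separation Optimality under the Outage Constraint}
\label{sec:sep}

It remains to identify the threshold, a question in which the channel plays no part. Throughout this section $M=\lfloor2^{nr}\rfloor$ with $r\ge0$, so that $M\le2^{nr}\le2M$.

\subsection{Lossless Transmission}

\begin{theorem}[{\cite[Theorem 1]{LGE}}]
\label{thm:lossless}
Consider lossless transmission of a finite-alphabet stationary ergodic source with entropy rate $H$. If $H<C_q$, then separate source and channel codes meet \eqref{eq:constraint}. If any source-channel codes meet \eqref{eq:constraint}, then $H\le C_q$.
\end{theorem}

\pf By Corollary \ref{cor:sep} it suffices to show that the threshold is $H$. Here each ball is a single sequence. For $r\ne H$, put $\delta=|r-H|/2$ and
\[
A=\{v^n:2^{-n(H+\delta)}\le P(v^n)\le2^{-n(H-\delta)}\}.
\]
The AEP for stationary ergodic sources \cite{CT} states that $P(A)\to1$.

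{\em Achievability}: If $r>H$, then $|A|\le2^{n(H+\delta)}\le2^{nr}$, so $\kappa\ge P(A)\to1$.

{\em Converse}: If $r<H$, then $\kappa\le P(A^c)+M2^{-n(H-\delta)}\le P(A^c)+2^{-n\delta}\to0$. \done

\subsection{Lossy Transmission}

Now let the source letters be i.i.d. copies of $V$, with rate-distortion function
\[
R(D)=\min\{I(V;\hat V):\E\,d(V,\hat V)\le D\},
\]
where the minimum is over test channels $P_{\hat V|V}$. Let $D_{\min}=\E\min_{\hat v}d(V,\hat v)$. Under the usual convention that every letter has a reconstruction of zero distortion, $D_{\min}=0$, and the condition $D>D_{\min}$ below is the condition $D>0$ of \cite{LGE}.\footnote{Some such convention is needed for the direct part. If $V$ is a fair bit and $d(v,\hat v)=v$, then $R(1/2)=0$, yet the distortion of every code exceeds $1/2$ with probability tending to $1/2$.}

\begin{theorem}[{\cite[Theorem 2]{LGE}}]
\label{thm:lossy}
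Consider a finite-alphabet i.i.d. source and a level $D>D_{\min}$. If $R(D)<C_q$, then separate source and channel codes meet \eqref{eq:constraint}. If any source-channel codes meet \eqref{eq:constraint}, then $R(D)\le C_q$.
\end{theorem}

For the converse we combine Shannon's bound on the mean distortion \cite{Shannon} with an elementary variance bound of Efron--Stein type \cite{ES}. The use of concentration to strengthen a weak converse goes back to \cite{AGK,Marton}. For the direct part, \cite{LGE} quotes the existence of good source codes from \cite{CK}. We obtain it from Lemma \ref{lem:exchange}, through the following counterpart of Shannon's random coding bound.

\begin{lemma}
\label{lem:density}
Let $V^n$ be any source block, let $Z$ be jointly distributed with it, and let $\hat V^n$ be a function of $Z$. Write $i(v^n;z)=\log[P(v^n|z)/P(v^n)]$. For every $\alpha$,
\[
\Pr\{d(V^n,\hat V^n)\le D,\ i(V^n;Z)\le n\alpha\}\le\left(1+\frac{2^{n\alpha}}{M}\right)\kappa.
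\]
\end{lemma}

\pf The case $V^n\in U$ contributes at most $\kappa$. Given $Z=z$, every other sequence in the event lies in $B(\hat v^n)\setminus U$ and has $P(v^n|z)\le2^{n\alpha}P(v^n)$. By Lemma \ref{lem:exchange} these sequences contribute at most $2^{n\alpha}\kappa/M$. \done

\noindent\textbf{Proof of Theorem \ref{thm:lossy}}: By Corollary \ref{cor:sep} it suffices to show that the threshold is $R(D)$.

{\em Achievability}: Let $r>\alpha>R(D)$. Take a test channel that attains $R(D)$, and mix in a small amount of one that attains $D_{\min}$. This gives a test channel with $\E\,d(V,\hat V)<D$ and $I(V;\hat V)<\alpha$. Apply it independently to each source letter, and let $Z=\hat V^n$ be the output. By the law of large numbers, the probability in Lemma \ref{lem:density} tends to $1$. Since $2^{n\alpha}/M\to0$, we obtain $\kappa\to1$.

{\em Converse}: Let $0\le r<R(D)$ and
\[
D(r)=\min\{\E\,d(V,\hat V):I(V;\hat V)\le r\}.
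\]
The minimum is over a nonempty compact set of test channels. Thus $D(r)>D$, since otherwise a minimizer would give $R(D)\le r$.

Let $\tilde V^n$ be a codeword of the optimal source code nearest to $V^n$, and put $G=d(V^n,\tilde V^n)$, so that $\kappa=\Pr\{G\le D\}$. With $J$ uniform on $\{1,\ldots,n\}$ and independent of the source,
\[
nr\ge H(\tilde V^n)\ge I(V^n;\tilde V^n)\ge nH(V)-\sum_{i=1}^nH(V_i|\tilde V_i)\ge nI(V_J;\tilde V_J).
\]
The last step holds because $V_J$ is distributed as $V$ and $H(V_J|\tilde V_J,J)\le H(V_J|\tilde V_J)$. Hence
\[
\E\,G=\E\,d(V_J,\tilde V_J)\ge D(r).
\]

Changing one source letter changes the distortion to each codeword, and therefore their minimum $G$, by at most $d_{\max}/n$. Since the letters are independent, each increment $\E[G|V_1,\ldots,V_i]-\E[G|V_1,\ldots,V_{i-1}]$ is at most $d_{\max}/n$ in absolute value. These $n$ increments are orthogonal and sum to $G-\E\,G$, so $\operatorname{Var}G\le d_{\max}^2/n$. Chebyshev's inequality now gives
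\[
\kappa=\Pr\{G\le D\}\le\frac{d_{\max}^2}{n\,(D(r)-D)^2},
\]
which tends to zero. \done

\subsection{Unrecognized Outages}

The proofs of both theorems are complete. The converse in \cite{LGE} is also established in a stronger form, in which the receiver need not recognize its failures. Namely, if a sequence of codes satisfies
\begin{equation}
\limsup_{n\to\infty}\Pr\{d(V^n,\hat V^n)>D\}\le q,
\label{eq:weak}
\end{equation}
then the source rate $R$, equal to $H$ or $R(D)$, is at most
\begin{equation}
\sup_{\{X^n\}}\ \sup\left\{\alpha:\limsup_{n\to\infty}\Pr\{i(X^n;Z^n)\le n\alpha\}\le q\right\}.
\label{eq:formula}
\end{equation}
Here $i(x^n;z^n)=\log\frac{dP_{Z^n|X^n=x^n}}{dP_{Z^n}}(z^n)$, and \eqref{eq:formula} is the expression for $C_q$ used in \cite{LGE}.

This form also follows from what we have proved. For $X^n=f_n(V^n)$, Bayes' rule gives $i(X^n;Z^n)=i(V^n;Z^n)$ almost surely. Lemma \ref{lem:density} with $Z=Z^n$ and $\alpha=r$ then yields
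\[
\Pr\{i(X^n;Z^n)\le nr\}\le\Pr\{d(V^n,\hat V^n)>D\}+3\kappa.
\]
For $0\le r<R$ we have $\kappa\to0$, so by \eqref{eq:weak} the quantity \eqref{eq:formula} is at least $r$. It is also nonnegative, as a constant input shows, and hence it is at least $R$.

\section{Conclusions}
\label{sec:con}

We have proved the separation theorems of \cite{LGE} directly from the operational definitions. The optimality of a source code bounds how much of the uncovered set any one reconstruction can serve, and this single bound yields both the channel code needed for the converse and the source code needed for the direct part. The only property of the composite channel that enters is the independence of the state from the transmitter. The only property of the source that enters Corollary \ref{cor:sep} is the existence of a threshold, so the same conclusion holds for every finite-alphabet source that has a coding theorem with a strong converse.

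\begin{thebibliography}{99}

\bibitem{EGL} M. Effros, A. Goldsmith, and Y. Liang, ``Capacity definitions for general channels with receiver side information,'' arXiv:0804.4239, 2008.

\bibitem{LGE} Y. Liang, A. Goldsmith, and M. Effros, ``Source-channel coding and separation for generalized communication systems,'' arXiv:0902.4647, 2009.

\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' {\em IEEE Trans. Inf. Theory}, vol. 40, no. 4, pp. 1147--1157, 1994.

\bibitem{EF} N. Elkayam and M. Feder, ``Information spectrum approach to the source channel separation theorem,'' arXiv:1306.6288, 2013.

\bibitem{KV} V. Kostina and S. Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' {\em IEEE Trans. Inf. Theory}, vol. 59, no. 5, pp. 2545--2575, 2013.

\bibitem{Csiszar} I. Csisz\'ar, ``On an extremum problem of information theory,'' {\em Studia Sci. Math. Hungar.}, vol. 9, pp. 57--71, 1974.

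\bibitem{ASM06} M. Agarwal, A. Sahai, and S. Mitter, ``Coding into a source: a direct inverse rate-distortion theorem,'' arXiv:cs/0610142, 2006.

\bibitem{ASM09} M. Agarwal, A. Sahai, and S. Mitter, ``Equivalence perspectives in communication, source-channel connections and universal source-channel separation,'' arXiv:0911.3872, 2009.

\bibitem{AM} M. Agarwal and S. Mitter, ``A randomized covering-packing duality between source-coding and channel-coding,'' arXiv:1505.06130, 2015.

\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher, ``An analysis of approximations for maximizing submodular set functions---I,'' {\em Math. Programming}, vol. 14, pp. 265--294, 1978.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed. Wiley, 2006, Section 16.8.

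\bibitem{Shannon} C. E. Shannon, ``Coding theorems for a discrete source with a fidelity criterion,'' {\em IRE Nat. Conv. Rec.}, part 4, pp. 142--163, 1959.

\bibitem{ES} B. Efron and C. Stein, ``The jackknife estimate of variance,'' {\em Ann. Statist.}, vol. 9, no. 3, pp. 586--596, 1981.

\bibitem{AGK} R. Ahlswede, P. G\'acs, and J. K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol. 34, pp. 157--177, 1976.

\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,'' {\em IEEE Trans. Inf. Theory}, vol. 32, no. 3, pp. 445--446, 1986.

\end{thebibliography}

\end{document}
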